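\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{d\mathrm{vol}}

\begin{document}

\title[Minkowski inequality without star-shapedness]{The Minkowski inequality in the Anti-deSitter-Schwarzschild manifold without star-shapedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Minkowski inequality of Brendle, Hung, and Wang for outward minimizing hypersurfaces in the Anti-deSitter-Schwarzschild manifold of any dimension $n \geq 3$. We then ask whether mean convexity alone is enough. Near the horizon it is not: there are mean convex spheres of arbitrarily large area whose weighted total mean curvature is arbitrarily small. On the other hand, the inequality holds with no assumption on the shape of the hypersurface if its area is at least $|S^{n-1}|$ and it avoids an explicit collar of the horizon. In three dimensional hyperbolic space, it holds for all closed embedded surfaces.
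\end{abstract}

\maketitle

\section{Introduction}

Let $\omega = |S^{n-1}|$, where $n \geq 3$. Minkowski's inequality bounds the total mean curvature of a convex hypersurface $\Sigma \subset \mathbb{R}^n$ in terms of its area:
\begin{equation}
\label{euclid}
\int_\Sigma H \, d\mu \geq (n-1) \, \omega^{\frac{1}{n-1}} \, |\Sigma|^{\frac{n-2}{n-1}}.
\end{equation}
Here $H$ is the sum of the principal curvatures. Guan and Li \cite{Guan-Li} proved \eqref{euclid} for mean convex star-shaped hypersurfaces, and Huisken proved it for outward minimizing ones (see \cite{AFM}, \cite{Freire-Schwartz}). Very recently, Li and Li \cite{Li-Li}, Fogagnolo and Mazzieri \cite{FM2}, and Luo and Wei \cite{Luo-Wei} showed that \eqref{euclid} holds for all closed embedded surfaces in $\mathbb{R}^3$, with $|H|$ in place of $H$. For $n \geq 4$, the mean convex case of \eqref{euclid} is open (cf. \cite{FM2}).

This paper concerns the corresponding questions in the Anti-deSitter-Schwarzschild manifold. Given $m > 0$, let $s_0 > 0$ be defined by $s_0^{n-2} + s_0^n = m$, and equip $M = S^{n-1} \times [s_0,\infty)$ with the metric
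\[\bar{g} = f^{-2} \, ds \otimes ds + s^2 \, g_{S^{n-1}}, \qquad f = \sqrt{1 + s^2 - m \, s^{2-n}}.\]
The boundary $\partial M$ is the horizon. The function $f$ is a static potential:
\begin{equation}
\label{static}
(\Delta f) \, \bar{g} - D^2 f + f \Ric = 0, \qquad \Delta f = nf.
\end{equation}
We also allow $m=0$. In that case $M = \mathbb{H}^n$, $s_0 = 0$, $\partial M = \emptyset$, and $f$ is the hyperbolic cosine of the distance from the origin.

Throughout, $\Sigma$ is a smooth closed embedded hypersurface in $M \setminus \partial M$, not necessarily connected, such that $\Sigma \cup \partial M$ is the boundary of a bounded open set $\Omega$. If $m=0$, the origin need not lie in $\Omega$. We are interested in the inequality
\begin{equation}
\label{main}
\begin{aligned}
&\int_\Sigma f \, |H| \, d\mu - n(n-1) \int_\Omega f \, \dvol \\
&\qquad \geq (n-1) \, \omega^{\frac{1}{n-1}} \, \big ( |\Sigma|^{\frac{n-2}{n-1}} - |\partial M|^{\frac{n-2}{n-1}} \big ).
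\end{aligned}
\end{equation}
Brendle, Hung, and Wang \cite{BHW} proved \eqref{main} for mean convex star-shaped hypersurfaces. It was extended to outward minimizing hypersurfaces by Harvie \cite{Harvie} for $m=0$ and $n \leq 7$, and by Harvie and Wang \cite{Harvie-Wang} for $n=3$. The latter work covers a general class of static three-manifolds, and raises the question of higher dimensions. Both papers show that the weak inverse mean curvature flow eventually becomes smooth and star-shaped, and this step restricts the setting. For asymptotically flat analogues, see \cite{McCormick}, \cite{Wei}.

Let $\Omega^*$ be the largest set of least perimeter among all bounded sets containing $\Omega$, and let $\Sigma^* = \partial \Omega^* \setminus \partial M$. We say that $\Sigma$ is outward minimizing if $|\Sigma^*| = |\Sigma|$. Our first result holds for every mass and in every dimension:

\begin{theorem}
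\label{thm.a}
Let $n \geq 3$ and $m \geq 0$. For every $\Sigma$ as above,
\begin{align*}
&\int_{\Sigma \cap \Sigma^*} f \, H \, d\mu - n(n-1) \int_{\Omega^*} f \, \dvol \\
&\qquad \geq (n-1) \, \omega^{\frac{1}{n-1}} \, \big ( |\Sigma^*|^{\frac{n-2}{n-1}} - |\partial M|^{\frac{n-2}{n-1}} \big ),
\end{align*}
with equality if and only if $\Sigma^*$ is a coordinate sphere $S^{n-1} \times \{s\}$. In particular, \eqref{main} holds whenever $\Sigma$ is outward minimizing, with equality only for coordinate spheres.
\end{theorem}

The exterior of a mean convex star-shaped hypersurface is foliated by the smooth inverse mean curvature flow \cite{BHW}. Such a hypersurface is therefore outward minimizing, and Theorem \ref{thm.a} contains the main result of \cite{BHW}.

In view of the recent results in $\mathbb{R}^3$, one might expect \eqref{main} to hold for all mean convex hypersurfaces. If the mass is positive, this is false, even if the sharp constant is given up:

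\begin{theorem}
\label{thm.b}
Let $n \geq 3$ and $m > 0$. For all $\varepsilon, \Lambda > 0$, there is a hypersurface $\Sigma$ as above which is diffeomorphic to $S^{n-1}$, lies within distance $\varepsilon$ of the horizon, and satisfies
\[H > 0, \qquad \int_\Sigma f \, H \, d\mu < \varepsilon, \qquad |\Sigma| > \Lambda.\]
\end{theorem}

Away from the horizon, the situation is quite different. Note that $f \geq 1$ if and only if $s^n \geq m$.

\begin{theorem}
\label{thm.c}
Let $n \geq 3$ and $m \geq 0$. If $f \geq 1$ on $\Sigma$ and $|\Sigma| \geq \omega$, then \eqref{main} holds, with equality if and only if $\Sigma$ is a coordinate sphere.
\end{theorem}

Here $\Sigma$ is not assumed to be star-shaped, outward minimizing, or mean convex. For $m \geq 1$, the second assumption follows from the first, so \eqref{main} can fail only if $\Sigma$ enters the collar $\{s_0 < s < m^{1/n}\}$. For $m=0$, the first assumption is vacuous, so \eqref{main} holds for every closed hypersurface in $\mathbb{H}^n$ of area at least $\omega$. In $\mathbb{H}^3$, we can remove this last restriction as well:

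\begin{theorem}
\label{thm.d}
Let $\Sigma$ be the smooth boundary of a non-empty bounded open set in $\mathbb{H}^3$. Then
\[\int_\Sigma \big ( f \, |H| - 2 \, \langle \nabla f,\nu \rangle \big ) \, d\mu \geq \sqrt{16\pi \, |\Sigma|},\]
with equality if and only if $\Sigma$ is a geodesic sphere centered at the origin.
\end{theorem}

Shrinking $\Sigma$ to the origin, we recover the inequality of \cite{FM2}, \cite{Li-Li}, \cite{Luo-Wei}. We do not know whether \eqref{main} holds for all hypersurfaces of small area in $\mathbb{H}^n$ when $n \geq 4$; this would settle the open case of \eqref{euclid}. We also do not claim that the collar in Theorem \ref{thm.c} is optimal.

Let us describe the proofs. For Theorem \ref{thm.a}, we use the monotone quantity of \cite{BHW} and the weak flow of Huisken and Ilmanen \cite{HI}. Its monotonicity has two sources. One is a growth formula for $\int fH$, which is known in low dimensions (cf. \cite{Harvie}, \cite{Wei}). We derive it in all dimensions from a divergence identity for the regularized equation. The other is Brendle's Heintze-Karcher inequality \cite{Brendle}, which we need for boundaries with singularities. The main new point is that the limit $t \to \infty$ can be handled without showing that the flow becomes smooth or star-shaped. The first variation formula bounds the monotone quantity from below by an integral which involves only the position and the unit normal. A compactness argument for sets of finite perimeter then reduces the problem to Beckner's inequality \cite{Beckner}, which was also the last step in \cite{BHW}.

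For Theorems \ref{thm.c} and \ref{thm.d}, we estimate the area lost in passing from $\Sigma$ to $\Sigma^*$. In $\mathbb{R}^3$, this was done in \cite{FM2} and \cite{Luo-Wei} by comparing the first variations under dilations. We adapt that idea to conformal vector fields. This gives control of a weighted area only, and we remove the weight by a second use of the minimality of $\Omega^*$. Like \cite{FM2} and \cite{Luo-Wei}, the proof of Theorem \ref{thm.d} also relies on a recent estimate of Topping \cite{Topping}. Finally, the examples in Theorem \ref{thm.b} are stacks of thin ellipsoids joined by small necks.

\section{Hypersurfaces in the AdS-Schwarzschild manifold}

It is convenient to fill in the horizon. If $m>0$, we fix numbers $s_0 < s_1 < s_2 < \min_\Sigma s$.

\begin{lemma}
\label{filling}
Let $m>0$. There is a positive function $F$ on $[0,\infty)$, equal to $1+s^2-ms^{2-n}$ for $s \geq s_2$, such that $\bar{g} = F^{-1} \, ds \otimes ds + s^2 \, g_{S^{n-1}}$ is a smooth metric on $\mathbb{R}^n$, and $f = \sqrt{F}$ is a smooth function satisfying
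\begin{equation}
\label{substatic}
(\Delta f) \, \bar{g} - D^2 f + f \Ric \geq 0.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth non-increasing function $\xi \geq 0$ which is constant on $[0,s_1]$ and vanishes on $[s_2,\infty)$. Normalize it so that $\hat{m}(s) = \int_0^s \xi(t) \, t^{n-1} \, dt$ equals $m$ for $s \geq s_2$, and put $F = 1+s^2-\hat{m}(s) \, s^{2-n}$. For $s>s_0$ we have $F>0$ since $\hat{m} \leq m$. For $0 < s \leq s_0$ we have $F>0$ since
\[\hat{m}(s) < m \, (s/s_0)^n = s^n \, (1+s_0^{-2}) \leq s^n + s^{n-2}.\]
Near $s=0$, we have $F = 1+cs^2$ for a constant $c$, so $\bar{g}$ and $f$ are smooth.

The sectional curvatures of the radial and tangential planes, and the radial and tangential eigenvalues of $f^{-1} D^2 f$, are respectively
\begin{equation}
\label{curvature}
-\frac{F'}{2s}, \quad \frac{1-F}{s^2}, \qquad \text{and} \qquad \frac{F''}{2}, \quad \frac{F'}{2s}.
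\end{equation}
Hence the tensor in \eqref{substatic} has radial eigenvalue $0$ and tangential eigenvalue
\[f \, \Big ( \frac{F''}{2} + \frac{(n-3) \, F'}{2s} + \frac{(n-2)(1-F)}{s^2} \Big ) = -\frac{1}{2} \, s \, f \, \xi' \geq 0. \qedhere\]
\end{proof}

Until the end of Section \ref{sec.hidden}, we work in this complete manifold, which we denote by $\hat{M}$, and we regard $\Omega$ and $\Omega^*$ as sets which contain $\{s \leq s_2\}$. Nothing has been changed outside $\Omega$. For $m=0$, we put $\hat{M} = \mathbb{H}^n$.

Let $\partial_r = f \, \partial_s$ be the unit radial vector field. Given a hypersurface with outward unit normal $\nu$, we write $\nu_r = \langle \partial_r,\nu \rangle$, and we denote the tangential divergence by $\dv_T$. For a radial function $a$, we have
\begin{equation}
\label{radial}
\dv_T (a \, \partial_r) = (n-1) \, \frac{f}{s} \, a + \Big ( \partial_r a - \frac{f}{s} \, a \Big ) \, (1-\nu_r^2).
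\end{equation}
Moreover, $\nabla (s \, \partial_r) = f \, \mathrm{id}$. For a bounded set $E \supset \Omega$ of finite perimeter, we put
\[V(E) = n \int_E f \, \dvol = \int_{\partial E} s \, \nu_r \, d\mu.\]
In terms of the original manifold, $V(E)$ equals $\omega s_0^n$ plus the integral of $nf$ over the region between $\partial E$ and the horizon. Outside $\Omega$, we have $\nabla f = (s + \frac{n-2}{2} \, m \, s^{1-n}) \, \partial_r$. Since $s^{1-n} \, \partial_r$ is divergence free, it follows that
\begin{equation}
\label{flux}
\int_{\partial E} \langle \nabla f,\nu \rangle \, d\mu = V(E) + \frac{n-2}{2} \, m \, \omega.
\end{equation}

We recall the regularity of $\Sigma^*$ (\cite{HI}, Theorem 1.3 and (1.15); see also \cite{FM1}). It is of class $C^{1,1}$ near $\Sigma$. Away from $\Sigma$ it is stationary, and it is smooth outside a closed set of dimension at most $n-8$. Its mean curvature is nonnegative, agrees with that of $\Sigma$ almost everywhere on $\Sigma \cap \Sigma^*$, and vanishes on $\Sigma^* \setminus \Sigma$. We define
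\begin{align*}
\mathcal{D} &= \int_{\Sigma^*} f \, H \, d\mu - (n-1) \, V(\Omega^*) + (n-1) \, m \, \omega, \\
\mathcal{G} &= \int_{\Sigma \setminus \Sigma^*} f \, |H| \, d\mu + n(n-1) \int_{\Omega^* \setminus \Omega} f \, \dvol.
\end{align*}
Note that $\mathcal{G} \geq 0$, and that $\mathcal{G}=0$ only if $\Omega^* = \Omega$. Since $m = s_0^{n-2}+s_0^n$, the inequality in Theorem \ref{thm.a} and the inequality \eqref{main} are equivalent to
\begin{equation}
\label{reform.a}
\mathcal{D} \geq (n-1) \, \omega^{\frac{1}{n-1}} \, |\Sigma^*|^{\frac{n-2}{n-1}}
\end{equation}
and
\begin{equation}
\label{reform.main}
\mathcal{D} + \mathcal{G} \geq (n-1) \, \omega^{\frac{1}{n-1}} \, |\Sigma|^{\frac{n-2}{n-1}},
\end{equation}
respectively. On a coordinate sphere, $H = (n-1) f/s$, and both hold with equality.

We next extend the Heintze-Karcher inequality of \cite{Brendle} to almost minimizing boundaries, by which we mean $(\Lambda,r_0)$-minimizers of perimeter in the sense of \cite{Maggi}. We always use the open representative whose boundary is the support of the perimeter measure. The computation below is Brendle's. For related results in low regularity, see \cite{Delgadino-Maggi}, \cite{Harvie}, \cite{Maggi-Santilli}.

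\begin{proposition}
\label{hk}
Let $E \supset \Omega$ be a bounded almost minimizer of perimeter in $\hat{M}$ whose mean curvature is positive almost everywhere. Then
\[(n-1) \int_{\partial E} \frac{f}{H} \, d\mu \geq V(E).\]
If equality holds and $m>0$, then $\partial E$ is a coordinate sphere.
\end{proposition}

\begin{proof}
The regular part of $\partial E$ is of class $C^{1,\alpha}$ and has bounded mean curvature. By elliptic regularity, it is locally of class $W^{2,p}$ for all $p<\infty$. In particular, $\nu$ is differentiable almost everywhere. For a regular point $y$, let $\Psi(y,\cdot)$ be the geodesic of the metric $f^{-2} \, \bar{g}$ with initial velocity $-f \nu(y)$. Let $c(y)$ be the supremum of all $\tau \geq 0$ such that $\Psi(y,\tau)$ has distance $\tau$ from $\partial E$ in this metric.

Each $x \in E$ has a nearest point $y \in \partial E$. Any tangent cone to $E$ at $y$ is minimizing and contains a half-space, so it is a half-space, and $y$ is regular. Thus $x = \Psi(y,\tau)$ with $0 < \tau \leq c(y)$. The map $\Psi$ is locally of class $W^{1,p}$ with $p>n$, so the area formula applies to it \cite{Marcus-Mizel}. This gives
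\[V(E) \leq n \int_{\partial E} \int_0^{c(y)} f^2 \, J \, d\tau \, d\mu(y),\]
where $J$ is the Jacobian of $\Psi(\cdot,\tau)$ with respect to $\bar{g}$.

Fix a point $y$ at which $\nu$ is differentiable and $H>0$. Along $\Psi(y,\cdot)$, the differential of $\Psi$ is the same as for a smooth hypersurface with the same second order jet at $y$, and there are no focal points for $\tau<c(y)$. The parallel hypersurfaces move with velocity $-f\nu$. Hence $\partial_\tau J = -fHJ$, and their second fundamental form $A$ satisfies
\begin{equation}
\label{riccati}
\partial_\tau A = f \, A^2 - \langle \nabla f,\nu \rangle \, A + \big ( D^2 f + f \, R(\cdot,\nu,\cdot,\nu) \big ) \big |_{\nu^\perp}.
\end{equation}
Taking the trace and using \eqref{substatic}, we obtain $\partial_\tau (H/f) \geq |A|^2 \geq \frac{1}{n-1} \, H^2$. Therefore $H$ remains positive, and
\[\partial_\tau \Big ( \frac{f}{H} \, J \Big ) \leq -\frac{n}{n-1} \, f^2 \, J.\]
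Integrating in $\tau$ and $y$ proves the inequality.

Suppose that equality holds. Then, for almost every $y$, we have $c(y)>0$, and $A$ is a multiple of the identity for $0 \leq \tau < c(y)$. By \eqref{riccati}, the form $D^2 f + f \, R(\cdot,\nu,\cdot,\nu)$ is a multiple of the metric on $T_y \partial E$. Suppose that $\nu_r^2 < 1$ at $y$. Choose orthonormal tangent vectors $e_1,e_2$ with $e_1 \in \text{span} \{\nu,\partial_r\}$. By \eqref{curvature}, the values of the form on $e_1$ and $e_2$ differ by
\[f \, (1-\nu_r^2) \, \Big ( \frac{F''}{2} - \frac{F'}{s} - \frac{1-F}{s^2} \Big ) = -\frac{n(n-1)}{2} \, m \, s^{-n} \, f \, (1-\nu_r^2).\]
So if $m>0$, then $\nu = \pm \partial_r$ almost everywhere, and $E$ is rotationally symmetric. Since $H>0$, it is a coordinate ball.
\end{proof}

\section{The weak inverse mean curvature flow}

The function $(n-1) \log s$ is a smooth proper solution of the level set equation $\dv (\nabla u/|\nabla u|) = |\nabla u|$ near infinity. By \cite{HI}, Theorem 3.1, there is a proper, locally Lipschitz weak solution $u$ on $\hat{M}$ with initial condition $\Omega$. Let $E_t = \{u<t\}$ and $\Sigma_t = \partial E_t$ for $t>0$. We use the following facts from Sections 1 and 3 of \cite{HI}. They hold in all dimensions.

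\begin{itemize}
\item[(i)] Each $E_t$ is a bounded almost minimizer of perimeter. We have $|\Sigma_t| = e^t \, |\Sigma^*|$, and $E_t$ decreases to $\Omega^*$, up to a null set, as $t \to 0$.
\item[(ii)] For all $t$ in a set $\mathcal{T} \subset (0,\infty)$ of full measure, $\Sigma_t$ has generalized mean curvature $H = |\nabla u| > 0$ and normal $\nu = \nabla u/|\nabla u|$ almost everywhere. Thus $\int_{\Sigma_t} \dv_T Y \, d\mu = \int_{\Sigma_t} H \, \langle Y,\nu \rangle \, d\mu$ for every $C^1$ vector field $Y$.
\item[(iii)] On compact subsets of $\hat{M} \setminus \bar{\Omega}$, $u$ is the uniform limit of smooth functions $u_i$ which have bounded gradients and satisfy
\[\dv Z_i = h_i, \qquad h_i = \sqrt{|\nabla u_i|^2+\varepsilon_i^2}, \qquad Z_i = \frac{\nabla u_i}{h_i},\]
where $\varepsilon_i \to 0$.
\end{itemize}

We drop the index $i$ in pointwise computations. Let $\Pi = \mathrm{id} - Z \otimes Z$. This is positive definite, and $\Pi Z = \varepsilon^2 h^{-2} Z$. Differentiating the definitions of $h$ and $Z$ gives
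\begin{equation}
\label{basic}
\nabla h = D^2 u \, (Z), \qquad \nabla Z = h^{-1} \, \Pi \circ D^2 u, \qquad h \, \nabla_Z Z = \Pi \, \nabla h.
\end{equation}

\begin{lemma}
\label{strong}
After passing to a subsequence, $h_i \to |\nabla u|$ and $\nabla u_i \to \nabla u$ in $L^2_{\mathrm{loc}}(\hat{M} \setminus \bar{\Omega})$.
\end{lemma}

\begin{proof}
We may assume that $h_i \rightharpoonup h_\infty$ and $Z_i \rightharpoonup Z_\infty$ weakly-$*$ in $L^\infty_{\mathrm{loc}}$. Then $\dv Z_\infty = h_\infty$, $|Z_\infty| \leq 1$, and $|\nabla u| \leq h_\infty$. Passing to the limit in the identity
\[h_i - \varepsilon_i^2/h_i = \langle Z_i,\nabla u_i \rangle = \dv (u_i Z_i) - u_i h_i,\]
we obtain $h_\infty = \langle Z_\infty,\nabla u \rangle$. Hence $h_\infty = |\nabla u|$, and $Z_\infty = \nu$ wherever $\nabla u \neq 0$. Consequently,
\begin{equation}
\label{normals}
\tfrac{1}{2} \, h_i \, |Z_i-Z_\infty|^2 \leq h_i \, (1-\langle Z_i,Z_\infty \rangle) = h_i - \langle \nabla u_i,Z_\infty \rangle \to 0
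\end{equation}
in $L^1_{\mathrm{loc}}$. By \eqref{basic}, we have $\dv (h \Pi) = -h^2 Z$. If $Y$ is a smooth vector field with compact support in $\hat{M} \setminus \bar{\Omega}$, then \eqref{normals}, the coarea formula, and (ii) give
\begin{align*}
\int h_i^2 \, \langle Z_i,Y \rangle &= \int h_i \, (\dv Y - \langle \nabla_{Z_i} Y,Z_i \rangle) \\
&\to \int_0^\infty \! \int_{\Sigma_t} \dv_T Y \, d\mu \, dt = \int |\nabla u|^2 \, \langle Z_\infty,Y \rangle.
\end{align*}
Thus $h_i^2 Z_i \rightharpoonup |\nabla u|^2 Z_\infty$ weakly-$*$. Taking the inner product with $Z_\infty$ and using \eqref{normals} again, we find that $h_i^2 \rightharpoonup |\nabla u|^2$. Since $|\nabla u_i| \leq h_i$, both assertions follow.
\end{proof}

For $t \in \mathcal{T}$, let $W(t) = \int_{\Sigma_t} f \, H \, d\mu$. For $t>0$, let $V(t) = V(E_t)$.

\begin{proposition}
\label{growth.W}
In the sense of distributions on $(0,\infty)$,
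\[W' \leq \frac{n-2}{n-1} \, W + 2 \, V + (n-2) \, m \, \omega.\]
\end{proposition}

\begin{proof}
For a solution of the equation in (iii), consider the vector field
\[Y = f h \, Z - f \, \nabla_Z Z - \Pi \, \nabla f.\]
Let $S = \nabla Z$. Then $\dv (\nabla_Z Z) = \tr (S^2) + \langle Z,\nabla h \rangle + \Ric(Z,Z)$. Using \eqref{static}, we obtain
\begin{align}
\dv Y &= f \, (h^2 - \tr (S^2)) + 2 \, \langle \nabla u,\nabla f \rangle + (D^2 f - f \Ric)(Z,Z) - \Delta f \notag \\
&= f \, (h^2 - \tr (S^2)) + 2 \, \langle \nabla u,\nabla f \rangle - n f \, (1-|Z|^2). \label{div.Y}
\end{align}
All error terms below are controlled by $\varepsilon$ or by the function
\[q = \frac{\varepsilon^2}{h^2} \, \langle Z,\nabla h \rangle = \varepsilon^2 - \varepsilon \, \dv \Big ( \frac{\varepsilon}{h} \, Z \Big ).\]
Since $\varepsilon \leq h$, we have $\int \phi \, q = O(\varepsilon)$ for every family of functions $\phi$ which is bounded in $C^1$ and supported in a fixed compact set.

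By \eqref{basic}, $S$ is conjugate to the symmetric endomorphism $\tilde{S} = h^{-1} \, \Pi^{\frac{1}{2}} \circ D^2 u \circ \Pi^{\frac{1}{2}}$. We have $\tr \tilde{S} = h$, $\langle \tilde{S} Z,Z \rangle = q/h$, and $|\Pi|^2 = n-1+\varepsilon^4 h^{-4}$. Therefore,
\[\tr (S^2) = |\tilde{S}|^2 \geq \frac{2h}{n-1} \, \langle \tilde{S},\Pi \rangle - \frac{h^2}{(n-1)^2} \, |\Pi|^2 \geq \frac{h^2 - 2q}{n-1} - \varepsilon^2.\]
Substituting this into \eqref{div.Y} gives
\[\dv Y \leq \frac{n-2}{n-1} \, f h^2 + 2 \, \langle \nabla u,\nabla f \rangle + \frac{2}{n-1} \, f q + f \varepsilon^2.\]
On the other hand, \eqref{basic} implies
\[\langle Y,\nabla u \rangle = f \, |\nabla u|^2 - f q - \frac{\varepsilon^2}{h^2} \, \langle \nabla f,\nabla u \rangle,\]
and the last term is $O(\varepsilon)$.

Let $\zeta \in C_c^\infty(0,\infty)$ be nonnegative, and let $U \Subset \hat{M} \setminus \bar{\Omega}$ be an open neighborhood of the compact set $u^{-1}(\operatorname{supp} \zeta)$. For large $i$, the function $\zeta(u_i)$ vanishes near $\partial U$. Integrating $\dv (\zeta(u_i) \, Y)$ over $U$, we obtain
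\[-\int_U \zeta'(u_i) \, f \, |\nabla u_i|^2 \leq \int_U \zeta(u_i) \, \Big ( \frac{n-2}{n-1} \, f h_i^2 + 2 \, \langle \nabla u_i,\nabla f \rangle \Big ) + O(\varepsilon_i).\]
We pass to the limit using Lemma \ref{strong}. By the coarea formula and (ii), the result is
\[-\int \zeta' \, W \, dt \leq \int \zeta \, \bigg ( \frac{n-2}{n-1} \, W + 2 \int_{\Sigma_t} \langle \nabla f,\nu \rangle \, d\mu \bigg ) \, dt.\]
The assertion now follows from \eqref{flux}.
\end{proof}

\begin{proposition}
\label{growth.V}
We have $V' \geq \frac{n}{n-1} \, V$ in the sense of distributions. If equality holds, then $(n-1) \int_{\Sigma_t} \frac{f}{H} \, d\mu = V(t)$ for almost every $t$.
\end{proposition}

\begin{proof}
By the coarea formula and (ii), $V(t_2)-V(t_1) \geq n \int_{t_1}^{t_2} \int_{\Sigma_t} \frac{f}{H} \, d\mu \, dt$. Now apply Proposition \ref{hk} to $E_t$ for $t \in \mathcal{T}$.
\end{proof}

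\begin{lemma}
\label{initial}
We have $\limsup_{t \to 0, \, t \in \mathcal{T}} W(t) \leq \int_{\Sigma^*} f \, H \, d\mu$.
\end{lemma}

\begin{proof}
Since $u$ is locally Lipschitz, $0 \leq fH \leq C$ on $\Sigma_t$ for $t \in \mathcal{T} \cap (0,1)$. For any smooth vector field $N$ with $|N| \leq 1$, it follows from (ii) that
\[W(t) \leq \int_{\Sigma_t} \dv_T (fN) \, d\mu + C \int_{\Sigma_t} (1-\langle N,\nu \rangle) \, d\mu.\]
By (i), $E_t \to \Omega^*$ in $L^1$ and $|\Sigma_t| \to |\Sigma^*|$. By Reshetnyak's continuity theorem, the right hand side converges to
\[\int_{\Sigma^*} f \, H \, \langle N,\nu \rangle \, d\mu + C \int_{\Sigma^*} (1-\langle N,\nu \rangle) \, d\mu.\]
It remains to let $N$ approach $\nu$ in $L^1(\Sigma^*)$.
\end{proof}

\section{The asymptotic behavior of the flow as $t \to \infty$}

Let $R = e^{\frac{t}{n-1}}$. We compare $u$ with expanding coordinate spheres (\cite{HI}, Theorem 2.2), starting at a time when $E_t$ contains a coordinate ball. This gives constants $0<a<b$ such that
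\begin{equation}
\label{barriers}
\{s < aR\} \subset E_t \subset \{s < bR\}
\end{equation}
for all large $t$. We define
\[L(t) = R^{2-n} \int_{\Sigma_t} s \, (1-\nu_r) \, d\mu.\]
The next estimate takes the place of the curvature asymptotics in \cite{BHW}.

\begin{proposition}
\label{first.order}
For large $t \in \mathcal{T}$,
\[\frac{W(t) - (n-1) \, V(t)}{n-1} \geq (1-O(R^{-2})) \, R^{n-2} \, L(t) + \int_{\Sigma_t} \frac{1}{s} \, d\mu - O(1).\]
\end{proposition}

\begin{proof}
Since $H \geq 0$, we have $W(t) \geq \int_{\Sigma_t} fH \nu_r \, d\mu = \int_{\Sigma_t} \dv_T (f \partial_r) \, d\mu$. By \eqref{radial},
\begin{align*}
\dv_T (f \partial_r) &= (n-1) \Big ( s + \frac{1}{s} - m s^{1-n} \Big ) + \Big ( \frac{n}{2} \, m s^{1-n} - \frac{1}{s} \Big ) (1-\nu_r^2) \\
&\geq (n-1) \Big ( s + \frac{1}{s} - m s^{1-n} \Big ) - \frac{2}{s} \, (1-\nu_r).
\end{align*}
We now subtract $(n-1) \, V(t) = (n-1) \int_{\Sigma_t} s \, \nu_r \, d\mu$, and use \eqref{barriers} together with $|\Sigma_t| = R^{n-1} \, |\Sigma^*|$.
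\end{proof}

\begin{proposition}
\label{compactness}
Suppose that $t_j \to \infty$ and $L(t_j) \to L < \infty$. After passing to a subsequence, there is a function $\psi \in H^1(S^{n-1})$ with $a \leq \psi \leq b$ such that
\[\int_{S^{n-1}} \psi^{n-4} \, |\nabla \psi|^2 \leq 2L\]
and
\[R_j^{1-n-p} \int_{\Sigma_{t_j}} s^p \, d\mu \to \int_{S^{n-1}} \psi^{n-1+p} \quad \text{for all } p \in \mathbb{R}.\]
\end{proposition}

\begin{proof}
We use the coordinates $\sigma = s/R_j$ and $\theta \in S^{n-1}$. Let $\chi_j(\sigma,\theta)$ be the characteristic function of $E_{t_j}$, and let $\mu_j$ be the image of the measure $s^{1-n} \, d\mu$ on $\Sigma_{t_j}$. These measures have bounded mass, and are supported in $[a,b] \times S^{n-1}$.

By the divergence theorem, $-\partial_\sigma \chi_j$ is the image of $\nu_r \, s^{1-n} \, d\mu$. Since $L(t_j)$ is bounded, the measure $\mu_j + \partial_\sigma \chi_j$ has mass $O(R_j^{-2})$. Next, let $Y$ be a smooth vector field on $S^{n-1}$, which may depend on $\sigma$ and vanishes for small $\sigma$. We denote by $|Y|$ its norm in the round metric. We have $d\sigma \, d\theta = R_j^{-1} f s^{1-n} \, \dvol$, $|\langle Y,\nu \rangle| \leq s \, |Y| \sqrt{2(1-\nu_r)}$, and $f/s \to 1$. The divergence theorem and the Cauchy-Schwarz inequality therefore give
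\begin{align}
\bigg | \int \chi_j \, \dv_{S^{n-1}} Y \, d\sigma \, d\theta \bigg | &= \bigg | \int_{\Sigma_{t_j}} R_j^{-1} f s^{1-n} \, \langle Y,\nu \rangle \, d\mu \bigg | \notag \\
&\leq (2L+o(1))^{\frac{1}{2}} \, \bigg ( \int \sigma^{4-n} \, |Y|^2 \, d\mu_j \bigg )^{\frac{1}{2}}. \label{tangential}
\end{align}
Hence $\chi_j$ is bounded in $BV$, and a subsequence converges in $L^1$ to a characteristic function $\chi$. Moreover, $\mu_j$ converges weakly to $-\partial_\sigma \chi$. In particular $\partial_\sigma \chi \leq 0$, so $\chi$ is the characteristic function of a set $\{\sigma < \psi(\theta)\}$ with $a \leq \psi \leq b$. The limit of $\mu_j$ is then the image of $d\theta$ under the map $\theta \mapsto (\psi(\theta),\theta)$. Integrating $\sigma^{n-1+p}$ against $\mu_j$ gives the second assertion.

Finally, we apply \eqref{tangential} to a vector field $Y(\theta)$, multiplied by a cutoff function of $\sigma$ which equals $1$ for $\sigma \geq a$. In the limit, we obtain
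\[\bigg | \int_{S^{n-1}} \psi \, \dv_{S^{n-1}} Y \bigg | \leq (2L)^{\frac{1}{2}} \, \bigg ( \int_{S^{n-1}} \psi^{4-n} \, |Y|^2 \bigg )^{\frac{1}{2}}.\]
By duality, this proves the first assertion.
\end{proof}

\section{The monotonicity formula}

Following \cite{BHW}, we consider the quantity
\[Q(t) = |\Sigma_t|^{-\frac{n-2}{n-1}} \, \big ( W(t) - (n-1) \, V(t) + (n-1) \, m \, \omega \big ), \qquad t \in \mathcal{T}.\]
We define $\rho(t)$ by $|\Sigma_t| = \omega \, \rho(t)^{n-1}$.

\begin{proposition}
\label{limit}
If $t_j \in \mathcal{T}$ and $t_j \to \infty$, then $\liminf_{j \to \infty} Q(t_j) \geq (n-1) \, \omega^{\frac{1}{n-1}}$. If equality holds, then $V(t_j) / \rho(t_j)^n \to \omega$ along a subsequence.
\end{proposition}

\begin{proof}
We may assume that $Q(t_j)$ is bounded above and converges to its lower limit. By Proposition \ref{first.order}, $L(t_j)$ is bounded, so we may assume that $L(t_j) \to L$. Propositions \ref{first.order} and \ref{compactness} give
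\[\lim_{j \to \infty} Q(t_j) \geq (n-1) \, \bigg ( \int_{S^{n-1}} \psi^{n-1} \bigg )^{-\frac{n-2}{n-1}} \bigg ( L + \int_{S^{n-1}} \psi^{n-2} \bigg ).\]
Beckner's inequality (\cite{Beckner}, Theorem 4), applied to $\psi^{\frac{n-2}{2}}$ with exponent $\frac{2(n-1)}{n-2}$, states that
\[\frac{n-2}{2(n-1)} \int_{S^{n-1}} \psi^{n-4} \, |\nabla \psi|^2 + \int_{S^{n-1}} \psi^{n-2} \geq \omega^{\frac{1}{n-1}} \, \bigg ( \int_{S^{n-1}} \psi^{n-1} \bigg )^{\frac{n-2}{n-1}}.\]
The first term is at most $\frac{n-2}{n-1} \, L$. This proves the inequality. Equality forces $L=0$, so that $\psi$ is constant. Since $V(t_j) = \int_{\Sigma_{t_j}} s \, d\mu - R_j^{n-2} L(t_j)$, the last assertion follows from Proposition \ref{compactness} with $p=0$ and $p=1$.
\end{proof}

\begin{proposition}
\label{monotone}
The function $Q$ agrees almost everywhere with a non-increasing function. If this function is constant, then $V' = \frac{n}{n-1} \, V$.
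\end{proposition}

\begin{proof}
Since $|\Sigma_t| = e^t \, |\Sigma^*|$, we have
\[|\Sigma_t|^{\frac{n-2}{n-1}} \, Q' = \Big ( W' - \frac{n-2}{n-1} \, W - 2V - (n-2) \, m \omega \Big ) + \big ( nV - (n-1) \, V' \big ).\]
Both terms are nonpositive distributions, by Propositions \ref{growth.W} and \ref{growth.V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.a}]
By (i), Lemma \ref{initial}, and Propositions \ref{limit} and \ref{monotone}, we have
\[|\Sigma^*|^{-\frac{n-2}{n-1}} \, \mathcal{D} \geq Q(t) \geq (n-1) \, \omega^{\frac{1}{n-1}}\]
for almost every $t$. This proves \eqref{reform.a}.

Suppose that equality holds. Then $Q$ is constant almost everywhere, so $V' = \frac{n}{n-1} \, V$, and equality holds in Proposition \ref{hk} for almost every $t$. If $m>0$, it follows that almost every $\Sigma_t$ is a coordinate sphere.

Now let $m=0$. The ratio $V/\rho^n$ is constant, and it equals $\omega$ by Proposition \ref{limit}. For almost every $t$, we therefore have
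\[\int_{\Sigma_t} f H \, d\mu = (n-1) \, \omega \, (\rho^n + \rho^{n-2}), \qquad (n-1) \int_{\Sigma_t} \frac{f}{H} \, d\mu = \omega \, \rho^n.\]
By the Cauchy-Schwarz inequality, the mean value of $f = \sqrt{1+s^2}$ over $\Sigma_t$ is at most $\sqrt{1+\rho^2}$. On the other hand, the mean value of $s$ is at least $V/|\Sigma_t| = \rho$. Since $\sqrt{1+s^2}$ is increasing and strictly convex, we conclude that $s=\rho$ on $\Sigma_t$.

In both cases, letting $t \to 0$ shows that $\Sigma^*$ is a coordinate sphere. Finally, if $|\Sigma^*| = |\Sigma|$, then \eqref{reform.main} follows from \eqref{reform.a}. Equality then requires $\mathcal{G}=0$, so $\Sigma = \Sigma^*$ is a coordinate sphere.
\end{proof}

\section{Hypersurfaces which are not outward minimizing}
\label{sec.hidden}

To deduce \eqref{reform.main} from \eqref{reform.a}, we need to bound $|\Sigma|-|\Sigma^*|$ in terms of $\mathcal{G}$. For the position vector field in $\mathbb{R}^3$, the following estimate appears in \cite{FM2} and \cite{Luo-Wei}.

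\begin{proposition}
\label{loss}
Let $X$ be a smooth vector field on $\hat{M}$ such that $\nabla X = \ell \, \mathrm{id}$, where $\ell \geq 1$ outside $\Omega$. Then
\[|\Sigma| - |\Sigma^*| \leq \frac{1}{n-1} \int_{\Sigma \setminus \Sigma^*} |X| \, |H| \, d\mu + \int_{\Omega^* \setminus \Omega} |\nabla \ell| \, \dvol.\]
\end{proposition}

\begin{proof}
We apply the first variation formula to $X$ on $\Sigma$ and on $\Sigma^*$. The contributions of $\Sigma \cap \Sigma^*$ cancel, and $H=0$ on $\Sigma^* \setminus \Sigma$. Hence
\begin{equation}
\label{weighted.loss}
\int_\Sigma \ell \, d\mu - \int_{\Sigma^*} \ell \, d\mu = \frac{1}{n-1} \int_{\Sigma \setminus \Sigma^*} H \, \langle X,\nu \rangle \, d\mu.
\end{equation}
For $\tau>1$, the set $\Omega \cup (\Omega^* \cap \{\ell<\tau\})$ contains $\Omega$, so its perimeter is at least $|\Sigma^*|$. This set agrees with $\Omega^*$ in $\{\ell<\tau\}$, and with $\Omega$ in $\{\ell>\tau\}$. For almost every $\tau$, it follows that
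\[|\Sigma^* \cap \{\ell>\tau\}| \leq |\Sigma \cap \{\ell>\tau\}| + |(\Omega^* \setminus \Omega) \cap \{\ell=\tau\}|.\]
Integrating over $\tau \in (1,\infty)$ and using the coarea formula, we obtain
\[\int_{\Sigma^*} (\ell-1) \, d\mu \leq \int_\Sigma (\ell-1) \, d\mu + \int_{\Omega^* \setminus \Omega} |\nabla \ell| \, \dvol.\]
Combining this with \eqref{weighted.loss} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.c}]
Let $\sigma = \max \{1,m^{1/n}\}$. Outside $\Omega$, we have $s^n \geq m$. This implies $f \geq 1$, $|\nabla f| \leq \frac{n}{2} \, s$, and $f^2 \geq 1+s^2-\sigma^2$. If $\sigma>1$, we also have $s \geq \sigma$. In either case, $1+s^2-\sigma^2 \geq s^2/\sigma^2$, so $s \leq \sigma f$. Applying Proposition \ref{loss} with $X = s \, \partial_r$ and $\ell = f$, we obtain
\[|\Sigma| - |\Sigma^*| \leq \frac{\sigma}{n-1} \, \mathcal{G}.\]
Write $|\Sigma| = \omega \rho^{n-1}$ and $|\Sigma^*| = \omega \rho_*^{n-1}$, so that $0 < \rho_* \leq \rho$. By assumption, $\rho \geq 1$. If $m>0$, then $\omega = \int_\Sigma s^{1-n} \, \nu_r \, d\mu$, which gives $\rho \geq m^{1/n}$. Thus $\rho \geq \sigma$, and
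\[\mathcal{G} \geq (n-1) \, \omega \, \frac{\rho^{n-1}-\rho_*^{n-1}}{\rho} \geq (n-1) \, \omega \, (\rho^{n-2}-\rho_*^{n-2}).\]
Adding \eqref{reform.a}, we obtain \eqref{reform.main}. The last step is strict unless $\rho_*=\rho$. So in the case of equality $\Sigma$ is outward minimizing, and Theorem \ref{thm.a} shows that it is a coordinate sphere.
\end{proof}

For the rest of this section, we assume that $n=3$, $m=0$, and that $\Omega$ is connected. Then $\Sigma^*$ is of class $C^{1,1}$. Both $\Omega^*$ and its exterior are connected, since otherwise we could reduce the perimeter by removing or filling in a component. Hence $\Sigma^*$ is connected. Let $B$ be the smallest closed geodesic ball containing $\Omega^*$. We denote its center by $q$ and its radius by $R$, and we put $\tau = \tanh R$.

\begin{lemma}
\label{loss.h3}
We have $|\Sigma| - |\Sigma^*| \leq \frac{1}{2} \, \tau \, \mathcal{G}$.
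\end{lemma}

\begin{proof}
We use the hyperboloid model, and denote the origin by $o$. The vector $(1-\tau^2) \, q + \tau^2 \, o$ is timelike and has length at least $1$. Let $p \in \mathbb{H}^3$ be its normalization, and let $\ell = \cosh d(p,\cdot)$. Then $\ell \leq (1-\tau^2) \cosh d(q,\cdot) + \tau^2 f$. By convexity,
\[\ell^2 \leq (1-\tau^2) \cosh^2 R + \tau^2 f^2 = 1 + \tau^2 f^2\]
on $B$. In other words, $|\nabla \ell| \leq \tau f$ on $B$. Now apply Proposition \ref{loss} with $X = \nabla \ell$.
\end{proof}

We need the following fact. If $S \subset \mathbb{R}^3$ is a closed connected embedded surface of class $C^{1,1}$ with circumradius $R_0$, then
\begin{equation}
\label{topping}
\int_S \max \{H,0\} \, d\mu \geq 4\pi R_0.
\end{equation}
Indeed, Topping (\cite{Topping}, Theorem 1.4 and Remark 1.5) showed that the left hand side is at least $4\pi$ times the mean width of $S$, and the mean width is at least $R_0$ by a theorem of Linhart \cite{Linhart}. See also \cite{Luo-Wei}, (2.1) and (2.3).

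\begin{lemma}
\label{radius}
We have $\int_{\Sigma^*} H \, d\mu \geq 8\pi \tanh \frac{R}{2}$.
\end{lemma}

\begin{proof}
In this proof, $r$ denotes the distance from $q$, and $w = \tanh \frac{r}{2}$. We use the Poincar\'e ball model centered at $q$, in which $w$ is the Euclidean norm. As $B$ is the smallest ball, the points of $\Sigma^* \cap \partial B$ do not lie in an open half-space through $q$. Therefore, the Euclidean circumradius of $\Sigma^*$ is $\tanh \frac{R}{2}$. The Euclidean mean curvature and area element satisfy
\[H_e \, d\mu_e = \frac{1}{2} \, (1-w^2) \, (H - 2w \nu_r) \, d\mu.\]
Since $H \geq 0$ on $\Sigma^*$ and $-2\nu_r \leq 1-\nu_r$, it follows from \eqref{topping} that
\[8\pi \tanh \frac{R}{2} \leq \int_{\Sigma^*} \big ( (1-w^2) \, H + w - w \, \nu_r \big ) \, d\mu.\]
We have $\dv (w \, \partial_r) = \frac{1}{2} \, (3+w^2)$, so $\int_{\Sigma^*} w \, \nu_r \, d\mu \geq 0$. Moreover, \eqref{radial} gives
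\[\dv_T (w^2 \, \partial_r) = w \, (1+w^2) \, \nu_r^2 + \frac{1}{2} \, w \, (3-w^2) \, (1-\nu_r^2) \geq w.\]
Hence $\int_{\Sigma^*} w^2 H \, d\mu \geq \int_{\Sigma^*} w^2 H \nu_r \, d\mu \geq \int_{\Sigma^*} w \, d\mu$, and the assertion follows.
\end{proof}

\begin{proposition}
\label{lower.D}
We have $\mathcal{D} \geq 4\pi\tau$.
\end{proposition}

\begin{proof}
If $|\Sigma^*| \geq \pi\tau^2$, this follows from \eqref{reform.a}. Suppose that $|\Sigma^*| < \pi\tau^2$. The isoperimetric inequality $36\pi \vol(\Omega^*)^2 \leq |\Sigma^*|^3$ in $\mathbb{H}^3$ then gives $\vol(\Omega^*) \leq \frac{\pi}{6} \, \tau^3$.

Let $r$ now denote the distance from the origin, and let $w = \tanh \frac{r}{2}$. By \eqref{radial},
\[\dv_T ((f-1) \, \partial_r) = 2 \, (s-w) + w \, (1-\nu_r^2) \geq 2 \, (s-w) \, \nu_r.\]
Since $H \geq 0$ and $\dv (w \, \partial_r) \leq 2$, we obtain
\[\int_{\Sigma^*} (f-1) \, H \, d\mu \geq 2 \int_{\Sigma^*} (s-w) \, \nu_r \, d\mu \geq 2 \, V(\Omega^*) - 4 \vol(\Omega^*).\]
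Together with Lemma \ref{radius}, this implies
\[\mathcal{D} \geq \int_{\Sigma^*} H \, d\mu - 4 \vol(\Omega^*) \geq 8\pi \tanh \frac{R}{2} - \frac{2\pi}{3} \, \tau^3.\]
Finally, $2 \tanh \frac{R}{2} = \tau \, (1+\tanh^2 \frac{R}{2}) \geq \tau + \frac{1}{4} \, \tau^3$. Therefore $\mathcal{D} \geq 4\pi\tau + \frac{\pi}{3} \, \tau^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.d}]
By \eqref{flux}, the left hand side in Theorem \ref{thm.d} equals $\mathcal{D}+\mathcal{G}$. It is additive over the components of $\Omega$, while the right hand side is strictly subadditive. So we may assume that $\Omega$ is connected. By \eqref{reform.a}, Lemma \ref{loss.h3}, and Proposition \ref{lower.D},
\[(\mathcal{D}+\mathcal{G})^2 \geq 16\pi \, |\Sigma^*| + 8\pi\tau \, \mathcal{G} + \mathcal{G}^2 \geq 16\pi \, |\Sigma| + \mathcal{G}^2.\]
This proves the inequality. If equality holds, then $\mathcal{G}=0$, so $\Sigma = \Sigma^*$, and Theorem \ref{thm.a} shows that $\Sigma$ is a geodesic sphere centered at the origin.
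\end{proof}

\section{Mean convex hypersurfaces near the horizon}

In this section, we prove Theorem \ref{thm.b}. We return to the original manifold $M$, with $m>0$. In terms of the coordinate $\varphi = \int_{s_0}^s \frac{dt}{t \, f(t)}$, the metric is $\bar{g} = s^2 \, (d\varphi \otimes d\varphi + g_{S^{n-1}})$, and the horizon is $\{\varphi=0\}$. There are positive constants $C_0$ and $\varphi_0$ such that $f \leq C_0 \, \varphi$ for $\varphi \leq \varphi_0$.

Let $\theta$ be the distance from a fixed point of $S^{n-1}$. We consider hypersurfaces of revolution, described by a profile curve in the $(\theta,\varphi)$-plane. Let $H_0$ and $(\nu_\theta,\nu_\varphi)$ denote the mean curvature and the outward unit normal in the product metric $d\varphi \otimes d\varphi + g_{S^{n-1}}$. Then
\begin{equation}
\label{conformal}
s \, H = H_0 + (n-1) \, f \, \nu_\varphi, \qquad H_0 = \kappa + (n-2) \, \nu_\theta \cot \theta,
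\end{equation}
where $\kappa$ is the curvature of the profile. Where the profile is a graph over $\theta$, we also have
\begin{equation}
\label{graph}
\frac{d}{d\theta} (\nu_\theta \, \sin^{n-2} \theta) = H_0 \, \sin^{n-2} \theta.
\end{equation}

Fix $\eta \in (0,1)$ with $3(n-1) \, C_0 \, \eta^2 < 1$, and fix an integer $N$. For $\delta>0$, we put $b_j = 3^j \delta$ and
\[K_0 = \{\varphi \leq b_1\}, \qquad K_j = \Big \{ \frac{\theta^2}{\eta^2} + \frac{(\varphi-2b_j)^2}{b_j^2} \leq 1 \Big \} \quad (1 \leq j \leq N).\]
We assume that $3b_N \leq \min \{\eta,\varphi_0\}$. The sets $K_{j-1}$ and $K_j$ touch at the point $(\theta,\varphi) = (0,b_j)$, and there are no other intersections. We write $\partial K_0 = \{\varphi=b_1\}$.

\begin{lemma}
\label{ellipsoids}
Each $\partial K_j$ is strictly mean convex and satisfies $\int_{\partial K_j} fH \, d\mu \leq C \, b_N$. For $j \geq 1$, we have $|\partial K_j| \geq c$. Here $C$ and $c$ are positive constants which depend only on $n$, $m$, and $\eta$.
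\end{lemma}

\begin{proof}
On $\partial K_0$, we have $sH = (n-1) f$, and the claims are clear. Let $j \geq 1$. The profile of $\partial K_j$ is half of an ellipse, so $\kappa \geq b_j/\eta^2$ and $\nu_\theta \geq 0$. Hence
\begin{equation}
\label{margin}
H_0 \geq b_j/\eta^2 > 3(n-1) \, C_0 \, b_j \geq (n-1) \, f,
\end{equation}
and $H>0$ by \eqref{conformal}. The profile has total curvature $\pi$ and bounded length. Since $n \geq 3$, the integral of $H_0$ is bounded. As $f \leq 3C_0 b_j$, this gives the bound for $\int fH$. The area bound holds because $\partial K_j$ projects onto the cap $\{\theta \leq \eta\}$.
\end{proof}

It remains to join these hypersurfaces. That this can be done while keeping $H>0$ is classical (cf. \cite{Lawson-Michelsohn}). Since we also need to control $\int fH$, we give a direct construction.

\begin{lemma}
\label{neck}
Near their common point, $\partial K_{j-1}$ and $\partial K_j$ can be joined by a smooth embedded neck of revolution with $H>0$, in such a way that the area and the integral of $fH$ change by an arbitrarily small amount.
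\end{lemma}

\begin{proof}
For $\theta \leq \eta/2$, we write the bottom of $K_j$ as a graph $\varphi = v_+(\theta)$ and the top of $K_{j-1}$ as a graph $\varphi = v_-(\theta)$. Let $h_\pm(\theta)$ be the values of $H_0$ on these graphs. Then $0 \leq h_\pm \leq C_1$ for some constant $C_1$. Choose $\theta_1 < \eta/2$ so that $\cot \theta - C_1 \geq \frac{1}{2\theta}$ on $(0,\theta_1]$.

Given a small number $a>0$, let $h_+^a = h_+$. Let $h_-^a$ be a smooth convex combination of $h_+$ and $h_-$ which equals $h_+$ for $\theta \leq 2a$ and $h_-$ for $\theta \geq 3a$. For $a \leq \theta \leq \theta_1$, we define
\begin{align*}
w_\pm^a(\theta) &= \sin^{2-n} \theta \, \bigg ( \sin^{n-2} a + \int_a^\theta h_\pm^a(t) \, \sin^{n-2} t \, dt \bigg ), \\
v_\pm^a(\theta) &= b_j \pm \int_a^\theta \frac{w_\pm^a(t)}{\sqrt{1-w_\pm^a(t)^2}} \, dt.
\end{align*}
This makes sense, because
\begin{equation}
\label{slope}
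0 < w_\pm^a(\theta) \leq \frac{\sin a}{\sin \theta} + C_1 \, (\theta-a) \leq 1 - \frac{\theta-a}{2\theta}.
\end{equation}
The graphs of $v_\pm^a$ meet only at $\theta=a$. Near this point they are mirror images of each other, and $1-(w_\pm^a)^2$ has a simple zero. Hence $(\varphi-b_j)^2$ is a smooth function of $\theta$ with positive derivative, and the two graphs form a smooth curve. On this curve, $\nu_\theta = w_\pm^a$, so $H_0 = h_\pm^a$ by \eqref{graph}.

By \eqref{slope}, the part of the curve with $\theta \leq 2a$ has length $O(a)$, and the slope is at most $2$ for $\theta \geq 2a$. By \eqref{graph} and dominated convergence, $\sup_{[a,\theta_1]} |v_\pm^a - v_\pm| \to 0$ as $a \to 0$, and $v_\pm^a \to v_\pm$ smoothly on compact subsets of $(0,\theta_1]$.

For small $a$, the upper graph lies in $\{\varphi \leq 3b_j\}$, so $H>0$ there by \eqref{margin}. On the lower graph, we have $H_0 \geq 0$ and $f \nu_\varphi > 0$ for $\theta>a$, so again $H>0$. On $[\theta_1/2,\theta_1]$, we interpolate between $v_\pm^a$ and $v_\pm$ using a fixed cutoff function. For small $a$, this preserves embeddedness and strict mean convexity. Since $H$ is bounded independently of $a$, the area and the integral of $fH$ converge to their original values as $a \to 0$.
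\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.b}]
We first choose $N$ so that $Nc > \Lambda$. We then choose $\delta$ so small that $(N+1) \, C \, b_N < \varepsilon$ and all the sets $K_j$ lie within distance $\varepsilon/2$ of the horizon. Finally, we apply Lemma \ref{neck} at each of the $N$ points of contact. The resulting profile is an embedded arc from $\{\theta=\pi\}$ to $\{\theta=0\}$. It generates an embedded sphere which encloses the horizon and has all the required properties.
\end{proof}

\end{document}
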